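\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}

\title{Orbits of pairs and chains of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anilkumar and Prasad that the sizes and numbers of automorphism orbits of pairs in a finite module over a discrete valuation ring are polynomials in the order of the residue field. The orbits correspond to chains of lattices, and each step of a chain is the choice of a subspace of a plane. The method also shows that the number of orbits of $n$-tuples is a polynomial with non-negative integer coefficients for every $n$.
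\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a discrete valuation ring with uniformizer $\pi$. When the field $R/\pi R$ is finite, $q$ denotes its order. Given a partition $\lambda$ with largest part $N$, in which $k$ occurs $m_k\geq 0$ times, put
\begin{equation}\label{eq:module}
M=\bigoplus_{k=1}^N (R/\pi^kR)^{\oplus m_k}.
\end{equation}
Except when counting the elements of an orbit, we also allow the $m_k$ to be infinite cardinals. The automorphism group $G$ of $M$ acts diagonally on $M^n$. Finite abelian $p$-groups are the case $R=\Z_p$ with all $m_k$ finite.

Dutta and Prasad \cite{DP} indexed the orbits $M_I^*$ of $G$ in $M$ by order ideals $I$ in a poset that does not involve $R$. The Main Theorem of Anilkumar and Prasad \cite[Section~6]{AP} concerns the orbits in $M_I^*\times M_J^*$ for finite $M$. It says that their cardinalities are monic polynomials in $q$, and that the number of orbits of each cardinality is a polynomial in $q$. All these polynomials have integer coefficients and are independent of $R$. Their proof determines the stabilizer of a canonical element of $M_I^*$, the orbits of this stabilizer, and the structure of an auxiliary quotient module. After two M\"obius inversions, the number of orbits appears as a ratio of polynomials, which is then shown to be a polynomial. Anil Kumar built on this analysis to describe the orbits in $M_I^*\times M_I^*$ one isotypic component at a time \cite{AK1}, and to prove the conjecture of \cite{AP} that the polynomial counting all orbits in $M^2$ has non-negative coefficients \cite{AK2}.

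Here we list the orbits directly. Elementary row operations identify them with chains of lattices in $R^2$ (Theorem~\ref{theorem:chains}). To extend a chain by one step is to choose a subspace of a plane, and only its position relative to at most three lines matters (Lemma~\ref{lemma:count}). The Main Theorem follows, with product formulas for both the sizes and the numbers of orbits (Theorem~\ref{theorem:main}). The proof uses only linear algebra and Nakayama's lemma. Section~\ref{sec:total}, which is not needed for it, counts the orbits in $M^n$ and recovers the positivity theorem of \cite{AK2} as the case $n=2$.

The invariant we use is an old one in dual form. Calvert, Dutta and Prasad \cite[Section~4]{CDP} attach to a tuple $(x_1,\dotsc,x_n)$ the submodules $\{r\in R^n\mid \sum r_ix_i\in\pi^kM\}$, and our lattices are their orthogonal complements modulo $\pi^k$. That these submodules determine the orbit is Barker's criterion, which comes from the Kaplansky--Mackey proof of Ulm's theorem (see \cite[Section~2]{CDP}). The numbers $d_k$ below are Ulm invariants in the sense of the theory of valuated groups \cite{HRW}, and for $n=1$ the condition $d_k\leq m_k$ is Kaplansky's condition on the gaps in an Ulm sequence \cite[Section~18]{Kap}. Passing from a lattice in $R^2$ to its sublattices of index $q$ is the usual way to move in the Bruhat--Tits tree \cite[Chapter~II]{Serre}. None of these results is assumed. Our contribution is to use the chains for enumeration, together with a direct argument that yields the orbits and their sizes at once.

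\section{Orbits of elements}\label{sec:elements}

This section fixes the notation of \cite{DP,AP} in which the Main Theorem is stated. Write $u^+=\max(u,0)$. We shall use the following fact repeatedly:
\begin{equation}\label{eq:hom}
\begin{gathered}
\text{the homomorphisms $R/\pi^jR\to R/\pi^kR$ are}\\
\text{the multiplications by elements of $\pi^{(k-j)^+}R$.}
\end{gathered}
\end{equation}

The fundamental poset $P$ consists of the pairs of integers $(v,k)$ with $0\leq v<k$. In it, $(v,k)\leq(w,j)$ means that $v\geq w$ and $k-v\leq j-w$, or equivalently that $v\geq w+(k-j)^+$. A non-zero coordinate $\xi\in R/\pi^jR$ of an element $x\in M$ has a valuation $v(\xi)<j$, and so gives a point $(v(\xi),j)$ of $P$. These points generate an order ideal $I(x)$. It belongs to the set $J(P)_\lambda$ of ideals generated by points $(v,j)$ with $m_j>0$. For $I\in J(P)_\lambda$, put
\[
M_I^*=\{x\in M\mid I(x)=I\}.
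\]
These sets are the $G$-orbits in $M$ \cite{DP}, but we need only their definition.

Let $\partial_kI$ be the least $v$ for which $(v,k)\in I$, or $k$ if there is no such $v$. Then $(v,k)\in I$ exactly when $\partial_kI\leq v<k$. Hence an ideal in $J(P)_\lambda$ is determined by $\partial_1I,\dotsc,\partial_NI$.

\begin{lemma}\label{lemma:boundary}
For $x\in M$ and $k\geq1$,
\[
\{\phi(x)\mid\phi\in\Hom_R(M,R/\pi^kR)\}=\pi^{\partial_kI(x)}R/\pi^kR.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hom}, the left side is $\pi^aR/\pi^kR$, where $a$ is the least of $k$ and the numbers $v(\xi)+(k-j)^+$, with $\xi\in R/\pi^jR$ running over the non-zero coordinates of $x$. By the definition of the order on $P$, this minimum is $\partial_kI(x)$.
\end{proof}

\section{The chain of a tuple}\label{sec:chains}

Let $F=R^n$. A \emph{chain} is a sequence $L=(L_0,\dotsc,L_N)$ of submodules of $F$ such that
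\[
L_0=F,\qquad \pi L_k\subset L_{k+1}\subset L_k\quad(0\leq k<N).
\]
We always extend it by $L_{-1}=F$ and $L_{N+1}=\pi L_N$. For $k\geq 0$, the module $L_k$ contains $\pi^kF$, so it is free of rank $n$. Let $c_k$ be the length of $F/L_k$. For $0\leq k\leq N$, put
\[
D_k=L_k/(L_{k+1}+\pi L_{k-1}),\qquad d_k=\dim_{R/\pi R}D_k.
\]
If $k\geq1$, then $\pi^kF\subset\pi L_{k-1}$, so $D_k$ is a quotient of $L_k/\pi^kF$.

For $z=(x_1,\dotsc,x_n)\in M^n$ and $0\leq k\leq N$, define $L_k(z)$ to be the preimage in $F$ of
\[
\{(\phi(x_1),\dotsc,\phi(x_n))\mid \phi\in\Hom_R(M,R/\pi^kR)\}\subset F/\pi^kF.
\]
Clearly $L_k(gz)=L_k(z)$ for all $g\in G$.

To compute $L_k(z)$, regard $z$ as a matrix with columns $x_1,\dotsc,x_n$. It has one row for each cyclic summand in \eqref{eq:module}, and only finitely many rows are non-zero. The $m_j$ rows belonging to the summands $R/\pi^jR$ are elements of $F/\pi^jF$. We call them the \emph{rows of level $j$}. Let $Z_j$ be the preimage in $F$ of their span, and let $Z_0=F$. By \eqref{eq:hom},
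\begin{equation}\label{eq:L}
L_k(z)=\sum_{j=0}^N\pi^{(k-j)^+}Z_j.
\end{equation}
When $k$ increases by one, each exponent increases by zero or one. So $L(z)=(L_0(z),\dotsc,L_N(z))$ is a chain. Formula \eqref{eq:L} also holds for $k=N+1$. Comparing the exponents of each $Z_j$ gives, for $1\leq k\leq N$,
\begin{equation}\label{eq:rad}
L_{k+1}(z)+\pi L_{k-1}(z)=\pi Z_k+\sum_{j\neq k}\pi^{(k-j)^+}Z_j.
\end{equation}

The next lemma says that, once the chain is prescribed, the levels can be chosen independently of each other.

\begin{lemma}\label{lemma:fibre}
Let $L$ be a chain and $z\in M^n$. Then $L(z)=L$ if and only if, for each $1\leq k\leq N$, the rows of $z$ of level $k$ lie in $L_k/\pi^kF$ and their images span $D_k$.
\end{lemma}

\begin{proof}
The condition on the rows says that
\begin{equation}\label{eq:span}
L_k=Z_k+L_{k+1}+\pi L_{k-1}\qquad(1\leq k\leq N).
\end{equation}
For $L=L(z)$, this follows from \eqref{eq:L} and \eqref{eq:rad}.

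Conversely, assume \eqref{eq:span} and write $L'=L(z)$. Since $Z_j\subset L_j$, we have $\pi^{(k-j)^+}Z_j\subset L_k$, and so $L'_k\subset L_k$. We claim that
\[
L_k\subset L'_k+\pi L_{k-1}\qquad(1\leq k\leq N+1).
\]
This holds for $k=N+1$, because $L_{N+1}=\pi L_N$. If it holds for $k+1$, then \eqref{eq:span} gives
\[
L_k\subset Z_k+L'_{k+1}+\pi L_k+\pi L_{k-1}\subset L'_k+\pi L_{k-1},
\]
which proves the claim by descending induction. Now $L_0=L'_0$, and if $L_{k-1}=L'_{k-1}$, then the claim gives $L_k\subset L'_k+\pi L'_{k-1}=L'_k$. Thus $L=L'$.
\end{proof}

\begin{theorem}\label{theorem:chains}
The map $z\mapsto L(z)$ induces a bijection from the set of $G$-orbits in $M^n$ onto the set of chains with $d_k\leq m_k$ for $1\leq k\leq N$. If $M$ is finite and $R/\pi R$ has order $q$, the orbit corresponding to $L$ has cardinality
\begin{equation}\label{eq:size}
\prod_{k=1}^N\Big(q^{m_k(nk-c_k-d_k)}\prod_{i=0}^{d_k-1}(q^{m_k}-q^i)\Big).
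\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:fibre}, to give a tuple with chain $L$ is to choose, for each $k$, a family of $m_k$ vectors spanning $D_k$, and a lift of each vector to $L_k/\pi^kF$. This is possible exactly when $d_k\leq m_k$ for all $k\geq 1$. In the finite case, there are $\prod_{i<d_k}(q^{m_k}-q^i)$ such families, one for each $m_k\times d_k$ matrix of rank $d_k$, and each vector has $q^{nk-c_k-d_k}$ lifts. So \eqref{eq:size} counts the tuples with chain $L$.

It remains to show that two tuples $z$ and $z'$ with the same chain $L$ lie in one orbit. Fix $k$. We shall find $g\in G$ such that $gz$ agrees with $z'$ at level $k$ and with $z$ at all other levels. Since $gz$ again has chain $L$, doing this for $k=1,\dotsc,N$ in turn carries $z$ to $z'$.

Let $M'\cong(R/\pi^kR)^m$ be the sum of the finitely many summands of level $k$ in which $z$ or $z'$ has a non-zero row. Let $M''$ be the sum of all the other summands of $M$. Write $z=(X,Y)$ and $z'=(X',Y')$ accordingly, so that $X$ and $X'$ are $m\times n$ matrices. The rows of each of them span $D_k$. Two linear surjections from $(R/\pi R)^m$ onto $D_k$ differ by an invertible matrix. Lifting this matrix, we get $U\in GL_m(R)$ such that the rows of $X'-UX$ vanish in $D_k$.

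By \eqref{eq:rad}, each row of $X'-UX$ is therefore a linear combination of rows of $z$, in which those of level $k$ have coefficients in $\pi R$, and those of level $j\neq k$ have coefficients in $\pi^{(k-j)^+}R$. By \eqref{eq:hom}, this means that
\[
X'=(U+\pi U')X+\psi(Y)
\]
for some $m\times m$ matrix $U'$ over $R$ and some $\psi\in\Hom_R(M'',M')$. As $U+\pi U'$ is invertible,
\[
g=\begin{pmatrix}U+\pi U'&\psi\\0&1\end{pmatrix}
\]
is an automorphism of $M'\oplus M''$, and $gz=(X',Y)$ as required.
\end{proof}

\section{Orbits in $M_I^*\times M_J^*$}\label{sec:pairs}

In this section $n=2$ and the residue field is finite. Let $p_1,p_2\colon F\to R$ be the coordinate projections. For a chain $L$, define $a_k$ and $b_k$ by
\[
p_1(L_k)=\pi^{a_k}R,\qquad p_2(L_k)=\pi^{b_k}R.
\]
By Lemma~\ref{lemma:boundary}, the orbit corresponding to $L$ lies in $M_I^*\times M_J^*$ if and only if
\begin{equation}\label{eq:IJ}
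a_k=\partial_kI\quad\text{and}\quad b_k=\partial_kJ\qquad(1\leq k\leq N).
\end{equation}

The \emph{type} of $L$, and of the corresponding orbit if there is one, is the sequence
\[
\tau=(\tau_0,\dotsc,\tau_N),\qquad \tau_k=(a_{k+1},b_{k+1},c_{k+1},d_k).
\]
(For $k=-1,0$ we always have $a_k=b_k=c_k=0$.) By a type we mean a sequence that arises in this way over at least one ring $R$. There are finitely many, since all entries lie between $0$ and $2N+2$. The type of a chain records everything that appears in Theorem~\ref{theorem:chains} and in \eqref{eq:IJ}, so we need only count the chains of each type.

\begin{lemma}\label{lemma:count}
For each type $\tau$ there is a polynomial $\nu_\tau(t)$, of the form $t^i(t-1)^j(t-2)^l$, such that the number of chains of type $\tau$ is $\nu_\tau(q)$ for every $R$ with residue field of order $q$.
\end{lemma}

\begin{proof}
We build the chain one step at a time. Suppose that $L_0,\dotsc,L_k$ have been chosen and give the prescribed $\tau_0,\dotsc,\tau_{k-1}$. To choose $L_{k+1}$ is to choose the subspace $W=L_{k+1}/\pi L_k$ of the plane $V=L_k/\pi L_k$. (For $k=N$, only $W=0$ is allowed.)

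The maps $\pi^{-a_k}p_1$ and $\pi^{-b_k}p_2$ from $L_k$ onto $R$ induce non-zero linear forms on $V$. Let the lines $A$ and $B$ be their kernels, and let $C=\pi L_{k-1}/\pi L_k$. The relative position of $A$, $B$ and $C$ is determined by the numbers already prescribed:
\begin{enumerate}
\item $\dim C=c_k-c_{k-1}$, because $C\cong L_{k-1}/L_k$.
\item $C\subset A$ if and only if $p_1(\pi L_{k-1})\subset\pi^{a_k+1}R$, that is, $a_{k-1}=a_k$. Likewise, $C\subset B$ if and only if $b_{k-1}=b_k$.
\item $A\neq B$ if and only if $c_k=a_k+b_k$. Indeed, the two forms are independent exactly when the inclusion $L_k\to\pi^{a_k}R\oplus\pi^{b_k}R$ is surjective modulo $\pi$. By Nakayama's lemma, this happens exactly when the two modules are equal.
\end{enumerate}
So these numbers tell us whether $C$ is a line, and which of $A,B,C$ coincide. Let $s\in\{1,2,3\}$ be the number of distinct lines among $A,B,C$, and call these lines \emph{marked}.

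Since $D_k=V/(W+C)$, the quadruple $\tau_k$ depends on $W$ as follows, where a bracket is $1$ if the enclosed statement is true and $0$ if not:
\[
\begin{array}{|c|c|c|c|c|}
\hline
W&a_{k+1}-a_k&b_{k+1}-b_k&c_{k+1}-c_k&d_k\\
\hline
0&1&1&2&2-\dim C\\
\text{a line}&[W=A]&[W=B]&1&[C\subset W]\\
V&0&0&0&0\\
\hline
\end{array}
\]
Thus $0$, $V$ and each marked line give a value of $\tau_k$ that no other subspace gives, while the $q+1-s$ unmarked lines all give the same value. By (1)--(3), these values depend only on $\tau_0,\dotsc,\tau_{k-1}$. As $\tau$ occurs over some ring, the prescribed $\tau_k$ is one of them. The number of choices for $L_{k+1}$ is therefore $1$ or $q+1-s$, and both the alternative and the value of $s$ depend only on $\tau$ and $k$. Multiplying over $k=0,\dotsc,N$ proves the lemma.
\end{proof}

For $I,J\in J(P)_\lambda$, let $\Theta(I,J)$ be the set of types that satisfy \eqref{eq:IJ} and have $d_k\leq m_k$ for $1\leq k\leq N$. It does not depend on $R$. When the $m_k$ are finite, we attach to each $\tau\in\Theta(I,J)$, and to each orbit of type $\tau$, the \emph{cardinality polynomial}
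\[
\beta_\tau(t)=\prod_{k=1}^N\Big(t^{m_k(2k-c_k-d_k)}\prod_{i=0}^{d_k-1}(t^{m_k}-t^i)\Big).
\]

\begin{theorem}[Main Theorem of \cite{AP}]\label{theorem:main}
Let $\lambda$ be a partition and $I,J\in J(P)_\lambda$. Let $R$ be any discrete valuation ring with finite residue field of order $q$.
\begin{enumerate}
\item Each $G$-orbit in $M_I^*\times M_J^*$ has a type $\tau\in\Theta(I,J)$. Its cardinality is $\beta_\tau(q)$, and $\beta_\tau$ is a monic polynomial with integer coefficients that do not depend on $R$.
\item For each monic $\beta\in\Z[t]$, the number of $G$-orbits in $M_I^*\times M_J^*$ with cardinality polynomial $\beta$ is the value at $q$ of
\[
\sum_{\{\tau\in\Theta(I,J)\,\mid\,\beta_\tau=\beta\}}\nu_\tau(t),
\]
a polynomial with integer coefficients that do not depend on $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:chains} and \eqref{eq:IJ}, the orbits in $M_I^*\times M_J^*$ correspond bijectively to the chains with type in $\Theta(I,J)$, and an orbit of type $\tau$ has $\beta_\tau(q)$ elements. We have $2k-c_k-d_k\geq0$, because $D_k$ is a quotient of $L_k/\pi^kF$, and $i<m_k$ in each factor $t^{m_k}-t^i$. So $\beta_\tau$ is a monic element of $\Z[t]$. By Lemma~\ref{lemma:count}, there are $\nu_\tau(q)$ orbits of type $\tau$.
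\end{proof}

\begin{remark}
As in \cite{AP}, cardinalities in part (2) are compared as formal polynomials. To count the orbits with exactly $h$ elements for a particular $q$, add the counts for all $\beta$ with $\beta(q)=h$. The distinction matters only for finitely many $q$, but it cannot be dropped. For $\lambda=(1)$, the pairs of non-zero elements form $q-1$ orbits of size $q-1$, and these are singletons only when $q=2$.
\end{remark}

\begin{example}
Let $\lambda=(3,1)$, and let $I=J$ be generated by $(1,3)$ and $(0,1)$. Then $M_I^*$ consists of the elements $(\pi u,u')$ with $u,u'$ units, and $(\partial_1I,\partial_2I,\partial_3I)=(0,1,1)$. The table in the proof of Lemma~\ref{lemma:count} leaves two types:
\[
\begin{array}{|c|c|c|c|}
\hline
(c_1,c_2,c_3)&(d_1,d_2,d_3)&\text{Number of orbits}&\text{Cardinality}\\
\hline
(1,3,4)&(1,0,1)&q(q-1)&q(q-1)^2\\
(1,2,3)&(1,0,1)&(q-1)(q-2)&q^2(q-1)^2\\
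\hline
\end{array}
\]
Together these orbits contain $q^2(q-1)^4=|M_I^*|^2$ pairs, as they should.
\end{example}

Finiteness of the $m_k$ was used only for the sizes of the orbits. Since $d_k\leq2$, we also recover the extension in \cite{AP} to modules of bounded order.

\begin{cor}
For arbitrary cardinals $m_k$, the number of $G$-orbits in $M_I^*\times M_J^*$ is $\sum_{\tau\in\Theta(I,J)}\nu_\tau(q)$. It is unchanged when each $m_k$ is replaced by $\min(m_k,2)$.
\end{cor}

\section{The total number of orbits}\label{sec:total}

If the ideals are not prescribed, then $A$ and $B$ play no role, and the count works for every $n$. For a cardinal $m$, let $T_m(t)$ be the matrix with rows and columns indexed by $0,\dotsc,n$ whose $(e,f)$ entry is
\[
\sum_{d=0}^{\min(m,\,n-e,\,f)}\gauss{n-e}{d}_t\gauss{e}{f-d}_t\,t^{(n-e-d)(f-d)}.
\]
The brackets here are Gaussian binomial coefficients.

\begin{theorem}\label{theorem:total}
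If $R/\pi R$ has order $q$, the number of $G$-orbits in $M^n$ is the value at $q$ of the $(0,n)$ entry of
\[
T_n(t)\,T_{m_1}(t)\dotsm T_{m_N}(t).
\]
This entry is a polynomial with non-negative integer coefficients.
\end{theorem}

\begin{proof}
We count the chains in Theorem~\ref{theorem:chains}. Put $e_k=\dim L_k/L_{k+1}$, so that $e_{-1}=0$ and $e_N=n$. Given $L_0,\dotsc,L_k$, the space $V=L_k/\pi L_k$ has dimension $n$, and its subspace $C=\pi L_{k-1}/\pi L_k$ has dimension $e=e_{k-1}$. A choice of $L_{k+1}$ with $e_k=f$ and $d_k=d$ is a subspace $W\subset V$ of codimension $f$ such that $W+C$ has codimension $d$.

There are $\gauss{n-e}{d}_q$ choices for $W+C$. There are $\gauss{e}{f-d}_q$ choices for $W\cap C$, which has codimension $f-d$ in $C$. Finally, $W/(W\cap C)$ is any of the $q^{(n-e-d)(f-d)}$ complements of $C/(W\cap C)$ in $(W+C)/(W\cap C)$. Summing over $d\leq m_k$ gives the $(e,f)$ entry of $T_{m_k}(q)$. At $k=0$ there is no restriction on $d$, so we use $T_n(q)$. The sum over $e_0,\dotsc,e_{N-1}$ is the stated entry of the product. Its coefficients are non-negative because those of the Gaussian binomial coefficients are.
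\end{proof}

For $n=2$, we have $T_m=T_2$ for all $m\geq2$, and $T_0,T_1,T_2$ are respectively
\[
\begin{pmatrix}1&0&0\\1&t&0\\1&t+1&1\end{pmatrix},\qquad
\begin{pmatrix}1&t+1&0\\1&t+1&1\\1&t+1&1\end{pmatrix},\qquad
\begin{pmatrix}1&t+1&1\\1&t+1&1\\1&t+1&1\end{pmatrix}.
\]
For example, $\lambda=(3,1)$ gives the $(0,2)$ entry of $T_2T_1T_0T_1$. This is $t^3+5t^2+7t+4$, in agreement with \cite[Table~1]{AP}.

\begin{cor}[{\cite[Theorem~5.11]{AP}, \cite{AK2}}]
The number of $G$-orbits in $M\times M$ is a monic polynomial in $q$ of degree $N$ with non-negative integer coefficients.
\end{cor}

\begin{proof}
Only the leading term remains to be found, and we may assume $N\geq1$. The variable $t$ occurs only in the middle columns of the matrices. So the only sequence $e_0,\dotsc,e_{N-1}$ that can contribute in degree $N$ or more is $1,\dotsc,1$. Its contribution is a product of $N$ monic linear polynomials and the $(1,2)$ entry of $T_{m_N}$. That entry is $1$, because $m_N\geq1$.
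\end{proof}

\end{document}
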